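\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,booktabs}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bits}{\{0,1\}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\MAJ}{\operatorname{MAJ}}
\newcommand{\AC}{\mathrm{AC}^0}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}[section]
\newtheorem{openproblem}{Open Problem}[section]

\begin{document}
\title{Degree Reductions in the Rank Metric}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Since the work of Razborov and Smolensky, the best lower bound on the probabilistic degree of a function in P has been $\Omega(\sqrt n)$, although almost every function needs degree $\Omega(n)$. We give a reason for this gap. Allow the coefficients of a polynomial to be matrices, and measure its error at a point by rank. We prove that, over every field, \emph{every} function of $n$ bits then has degree $O(\sqrt{n\log(1/\eps)})$ with error $\eps$. This is optimal, as Majority shows.

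The rank arguments of Razborov and Smolensky apply to such polynomials unchanged. Hence no argument of their form can prove a degree lower bound of $\omega(\sqrt n)$ for constant error, whatever function, field, matrices and input distribution it uses.

Golovnev, Kulikov, and Williams conjectured that DeMorgan formulas of size $s$ have probabilistic degree $O(\sqrt s)$. Our theorem proves the rank-metric form of this conjecture, and we obtain degree $O(s^{1/2+\delta})$ with matrices of quasipolynomial dimension. The conjecture for scalar coefficients remains open. We also derive an inequality for the Hilbert functions of arbitrary subsets of the cube, and a lower bound for randomized compression of Majority.
\end{abstract}

\section{Introduction}

Many circuit lower bounds have two steps. One first replaces a small circuit by a simpler object, and then shows that no such object computes the target function. A standard choice of object is a \emph{probabilistic polynomial}: a distribution over low-degree polynomials that is correct on each input with high probability. For this choice, the second step stops at degree $\sqrt n$. Majority needs degree $\Omega(\sqrt n)$~\cite{Raz87,Smo93}, and we know of no function in P or NP for which more has been proved. By counting, almost all functions need degree $\Omega(n)$ over $\F_2$. We begin with the places where this gap matters.

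\paragraph{Constant-Depth Circuits.}
An $\AC[\oplus]$ circuit of size $S$ and depth $\Delta$ has a probabilistic polynomial of degree $O(\log S)^{\Delta-1}\log(1/\eps)$ and error $\eps$~\cite{Raz87,KS18}. The bound for Majority therefore gives $S\ge 2^{\Omega(n^{1/(2\Delta-2)})}$. An explicit function of probabilistic degree $n^{1-o(1)}$ would almost square $\log S$. Viola~\cite{Vio20} obtained such a function in $\mathrm{E}^{\mathrm{NP}}$ by the algorithmic method.

\paragraph{Depth Reductions.}
Following Valiant~\cite{Val77}, Golovnev, Kulikov, and Williams~\cite{GKW21} reduced lower bounds for general circuits to lower bounds for depth-three circuits and for low-degree polynomials. Both sides of their reduction have since advanced. Superlinear lower bounds for general circuits have been announced (see the account in~\cite{CGKK26}). The depth-three record has passed $2^{O(\sqrt n)}$~\cite{OAI26} and has reached $2^{\Omega(\sqrt{n\log n})}$~\cite{LZ26}. Exponentially small correlation bounds have been obtained for polynomials of degree below $\sqrt n$~\cite{CHLLTV26}.

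\paragraph{DeMorgan Formulas.}
To our knowledge, the best explicit lower bound for DeMorgan formulas is still $n^{3-o(1)}$~\cite{Has98,Tal14}. It is conjectured in~\cite{GKW21} that formulas of size $s$ have probabilistic degree $O(\sqrt s)$ over $\F_2$. Under this conjecture, the reduction of~\cite{GKW21} writes formulas of size $n^{4-\eps}$ as approximate sums of $2^{n^{1-\gamma}}$ polynomials of degree $n^{1-\gamma}$, for some $\gamma>0$. A formula has at most $s$ variables, so refuting the conjecture also requires a degree lower bound beyond $\sqrt n$.

\subsection{The Razborov--Smolensky Method}\label{sec:method}

We consider lower bound proofs of the following form. Assign to each $x\in\bits^n$ a matrix $\Lambda_x$ over a field $\F$, all of the same shape. For $g\colon\bits^n\to\F$ put
\[
\Lambda(g)=\sum_x g(x)\Lambda_x,\qquad\qquad \|\Lambda\|=\sum_x\rk\Lambda_x .
\]
We call $\Lambda$ a \emph{rank certificate of degree $d$} if $\Lambda(p)=0$ for all polynomials $p$ of degree at most $d$. In that case $\Lambda(f)=\Lambda(f-p)$, so the points where $p$ differs from $f$ have total weight at least $\rk\Lambda(f)$, where the weight of $x$ is $\rk\Lambda_x$. Thus
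\begin{equation}\label{eq:cert}
\rk\Lambda(f)>\eps\|\Lambda\|
\end{equation}
proves that $f$ has no probabilistic polynomial of degree $d$ and error $\eps$.

In Razborov's proof~\cite{Raz87}, the entries of $\Lambda(g)$ are sums of $g$ over subcubes of dimension greater than $d$. Smolensky's dimension argument~\cite{Smo87,Smo93} can be cast in the same form. There $\Lambda(g)$ is multiplication by $g$, as a map from polynomials of degree at most $j$ to functions modulo polynomials of degree at most $j+d$.

These two certificates stop at $d\approx\sqrt n$ because the binomial distribution is concentrated. A general certificate has no binomial distribution in it. It may be supported on a code, on a recursively defined set, or on a set found by exhaustive search, and its matrices may have any size and any rank. One could hope that a better choice proves more.

\subsection{Our Results: Degree Reductions in the Rank Metric}

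\subsubsection{Degree Reduction for All Functions}

A probabilistic polynomial can be written as a diagonal matrix, with one diagonal entry for each outcome of its coins. Its error on an input is then the relative rank of an error matrix. We drop the requirement that the matrix be diagonal. A \emph{matrix polynomial} of degree $d$ and dimension $N$ is an expression
\[
P(x)=\sum_{|S|\le d}A_S\prod_{i\in S}x_i,\qquad A_S\in\F^{N\times N}.
\]
It \emph{approximates $f$ with error $\eps$} if $\rk(P(x)-f(x)I_N)\le\eps N$ for all $x\in\bits^n$. Our main result is that in this model no function is asymptotically harder than Majority.

\begin{theorem}\label{thm:main}
Let $\F$ be any field and $0<\eps<1/2$. Every function $f\colon\bits^n\to\F$ is approximated with error $\eps$ by a matrix polynomial of degree at most $2\lceil\sqrt{8n\ln(16/\eps)}\,\rceil$.
\end{theorem}

The dependence on both $n$ and $\eps$ is optimal (Lemma~\ref{lem:maj}). For probabilistic polynomials, a bound of this order was proved for symmetric functions by Alman and Williams~\cite{AW15}, and it is false for most functions.

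A rank certificate cannot tell diagonal matrices from general ones. Theorem~\ref{thm:main} therefore limits all certificates at once. The resulting statement concerns ordinary polynomials only.

\begin{theorem}\label{thm:barrier}
Let $(\Lambda_x)_{x\in\bits^n}$ be any matrices of the same shape over any field $\F$, and let $d\ge0$ be an integer. For every $f\colon\bits^n\to\F$,
\[
\rk\Lambda(f)\;\le\;4\max_{\deg p\le 2d}\rk\Lambda(p)\;+\;8e^{-d^2/(8n)}\,\|\Lambda\| .
\]
In particular, a rank certificate that satisfies~\eqref{eq:cert} has degree $O(\sqrt{n\log(1/\eps)})$, for any $0<\eps<1/2$.
\end{theorem}

Consequently, combining rank certificates with the polynomials of~\cite{KS18} cannot give an $\AC[\oplus]$ lower bound above $2^{O(n^{1/(2\Delta-2)})}$, for any function.

\subsubsection{Degree Reduction for Formulas}

Theorem~\ref{thm:main} gives degree $O(\sqrt s)$ for every formula of size $s$, over any basis. This is the rank-metric form of the conjecture of~\cite{GKW21}, and by Theorem~\ref{thm:barrier} no rank certificate can refute the original form. The matrices are very large, and for most functions they must be exponentially large. For formulas we can do much better.

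\begin{theorem}\label{thm:formulas}
For every fixed $0<\delta<1$, every DeMorgan formula of size $s$ is approximated over $\F_2$ with error $1/3$ by a matrix polynomial of degree $O(s^{1/2+\delta})$ and dimension $2^{(\log s)^{O(1/\delta)}}$.
\end{theorem}

Table~\ref{table:comp} summarizes the bounds.

\begin{table}[ht]
\begin{center}
\begin{tabular}{llll}
\toprule
functions & matrices & degree & reference\\
\midrule
symmetric & diagonal & $O(\sqrt n)$ & \cite{AW15}\\
almost all & diagonal & $\Omega(n)$ & counting\\
almost all & dimension $2^{o(n)}$ & $\Omega(n)$ & Remark~\ref{rem:count}\\
all & dimension $2^{O(n\log n)}$ & $O(\sqrt{n\log n})$ & Theorem~\ref{thm:small}\\
all & any dimension & $O(\sqrt n)$ & Theorem~\ref{thm:main}\\
\midrule
formulas of size $s$ & diagonal & $O(\sqrt s)$ & conjectured in \cite{GKW21}\\
formulas of size $s$ & dimension $2^{\operatorname{polylog}s}$ & $O(s^{1/2+\delta})$ & Theorem~\ref{thm:formulas}\\
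formulas of size $s$ & any dimension & $O(\sqrt s)$ & Theorem~\ref{thm:main}\\
\bottomrule
\end{tabular}
\caption{Degree needed for error $1/3$ over $\F_2$. Diagonal matrix polynomials are probabilistic polynomials.}
\label{table:comp}
\end{center}
\end{table}

\subsubsection{Lower Bounds from Degree Reduction}

Theorem~\ref{thm:main} is also a tool for proving lower bounds. An arbitrary function of $m$ polynomials of degree $d$ may have degree $md$. In the rank metric it has degree $O(d\sqrt m)$, and this is the quantity that rank certificates see. So computing Majority from such polynomials requires $m=\Omega(n/d^2)$, even with randomness and constant error, whereas the direct degree argument gives $m=\Omega(\sqrt n/d)$. Section~\ref{sec:compression} extends this to several rounds of interaction.

\paragraph{What is not proved.}
Our matrix polynomials are not diagonal. We do not settle the conjecture of~\cite{GKW21} for scalar coefficients, and we obtain no new bound on the DeMorgan formula size of an explicit function. Theorem~\ref{thm:barrier} does not restrict counting arguments, the algorithmic method, or arguments that use the identity $p(x)^2=p(x)$ over $\F_2$.

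\paragraph{Related work.}
Theorem~\ref{thm:barrier} is similar in purpose to Razborov's limit on submodular complexity measures~\cite{Raz92} and to the barriers for rank methods in arithmetic complexity~\cite{EGOW18}. Our construction works with many copies of $f(x)$ at once and with an auxiliary space that does not depend on $f$. This idea comes from amortized and catalytic computation~\cite{Pot17,RZ21,CM24} and from amortized conditional disclosure of secrets~\cite{AA20}. Theorem~\ref{thm:small} uses the interpolation identity of Cook and Mertz~\cite{CM24}. The example below is related to the Croot--Lev--Pach lemma~\cite{CLP17} and to the non-rigidity results of~\cite{AW17,DE19}. We are not aware of an earlier degree bound for arbitrary functions in the rank metric.

\subsection{Motivating Example}

The following example shows how rank errors can be much cheaper than errors in individual entries.

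\begin{lemma}[Toy Example]
Let $g\colon\F_2^n\to\F_2$ be arbitrary. For every $d$ there is a matrix polynomial $P$ of degree $2d$ and dimension $2^n$ such that, for all $x$,
\[
\rk\Big(P(x)-\diag\big(g(x+y)\big)_{y\in\F_2^n}\Big)\le 4e^{-d^2/(2n)}\,2^n .
\]
\end{lemma}

\begin{proof}
Let $U(x)$ be translation by $x$ on the space of functions of $y$. Then $U(x)=\prod_i(I+x_i\partial_i)$, where $\partial_i$ is the partial derivative on multilinear polynomials. Let $U'(x)$ consist of the terms of degree at most $d$ in $x$. The operator $U(x)-U'(x)$ lowers the degree in $y$ by more than $d$. So it maps polynomials of degree at most $(n+d)/2$ to polynomials of degree less than $(n-d)/2$. Its rank is therefore at most the number of monomials whose degree differs from $n/2$ by more than $d/2$, which is at most $2e^{-d^2/(2n)}2^n$.

Let $M$ be multiplication by $g(y)$. The diagonal matrix in the statement is $U(x)MU(x)$, so we may take $P=U'MU'$.
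\end{proof}

For a random $g$, each diagonal entry $g(x+y)$ has probabilistic degree $\Omega(n)$, while the matrix as a whole has degree $O(\sqrt n)$. The lemma falls short of Theorem~\ref{thm:main} because its entries are different translates of $g$, and we want them all to equal $f(x)$. We achieve this by letting the values of $g$ be formal variables and then differentiating with respect to them.

\section{Definitions and Preliminaries}

Logarithms are binary and $\ln$ is natural. We write $[A,B]=AB-BA$, and $|x|$ is the Hamming weight of $x$. The function $\MAJ_n$ equals $1$ exactly when $|x|>n/2$.

\subsection{Approximation in the Rank Metric}

\begin{definition}
A matrix polynomial $P$ of dimension $kN$ \emph{approximates} $\Phi\colon\bits^n\to\F^{k\times k}$ \emph{with error $\eps$} if, for all $x\in\bits^n$,
\[
\rk\big(P(x)-\Phi(x)\otimes I_N\big)\le\eps kN .
\]
\end{definition}

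We use three simple facts.
\begin{enumerate}
\item Replacing $P$ by $P\otimes I$ preserves degree and error. So finitely many approximations can be given a common value of $N$.
\item Suppose $P$ and $P'$ approximate $\Phi$ and $\Phi'$ with the same $k$ and $N$. Then $P+P'$ approximates $\Phi+\Phi'$ and $PP'$ approximates $\Phi\Phi'$, and in both cases the errors add. For the product, use $AA'-BB'=(A-B)A'+B(A'-B')$.
\item Let $\K/\F$ be a field extension of finite degree $e$. Regarding $\K$-linear maps as $\F$-linear maps multiplies dimensions and ranks by $e$, and commutes with tensoring by matrices over $\F$. So an approximation over $\K$ of a function with entries in $\F$ gives one over $\F$ with the same degree and error. We call this \emph{restricting scalars}.
\end{enumerate}

\subsection{Tools}

\begin{lemma}[Hoeffding's inequality]\label{lem:hoeffding}
If $W$ is a sum of $n$ independent random variables with values in $[0,2]$, then $\Pr[\,|W-\mathbb{E}W|>d/2\,]\le 2e^{-d^2/(8n)}$.
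\end{lemma}

\begin{lemma}[\cite{DKSS13}]\label{lem:mult}
Let $g$ be a nonzero polynomial of degree $D$ in $m$ variables over a field. The order of vanishing of $g$, averaged over the points of $\bits^m$, is at most $D/2$.
\end{lemma}

The size of a formula is its number of leaves.

\begin{lemma}[Claim VI.2 in~\cite{Tal14}]\label{lem:tal}
Let $1\le t\le s$. A DeMorgan formula of size $s$ is equivalent to $F'(T_1,\dots,T_k)$, where $k\le36s/t$, the formula $F'$ is read-once, and each $T_i$ is a DeMorgan formula of size at most $t$.
\end{lemma}

\section{Degree Reduction for All Functions}

Throughout this section $d\ge0$ is an integer and $\eta=2e^{-d^2/(8n)}$. We put $r=3$ if $\F$ has characteristic~$2$, and $r=2$ otherwise. We let $\K$ be a finite extension of $\F$ that contains a primitive $r$-th root of unity $\omega$.

\subsection{Products of Commuting Operators}

The first lemma is the usual interpolation on a window around the mean.

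\begin{lemma}\label{lem:scalar}
For every $c\in\Z^n$ there are polynomials $p_a$ over $\K$ of degree at most $d$, indexed by $a\in\{0,\dots,r-1\}^n$, such that for all $x\in\bits^n$,
\[
\Pr_a\big[p_a(x)\ne\omega^{c_1x_1+\dots+c_nx_n}\big]\le\eta .
\]
\end{lemma}

\begin{proof}
Let $b_i\in\{0,\dots,r-1\}$ be the residue of $c_ix_i+a_i$ modulo $r$, and let $W=\sum_ib_i$. For fixed $x$ and uniform $a$, the $b_i$ are independent and uniform, so $W$ has mean $\mu=(r-1)n/2$. Put $w=\lceil\mu-d/2\rceil$. By Lemma~\ref{lem:hoeffding}, we have $0\le W-w\le d$ with probability at least $1-\eta$.

Now fix $a$, and define integers $\gamma_j(x)$ by the identity of formal power series
\[
\sum_{j\ge0}\gamma_j(x)\,u^j=(1+u)^{-w}\prod_{i=1}^n(1+u)^{b_i}.
\]
The $i$-th factor of the product has constant term $1$ and depends only on $x_i$. Hence $\gamma_j$ is a sum of integer-valued functions of at most $j$ variables each. It is therefore an integer polynomial of degree at most $j$. Set
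\[
p_a(x)=\omega^{\,w-\sum_ia_i}\sum_{j=0}^d\gamma_j(x)(\omega-1)^j .
\]
If $0\le W-w\le d$, then the series is the polynomial $(1+u)^{W-w}$, which has degree at most $d$. In this case $p_a(x)=\omega^{W-\sum_ia_i}=\omega^{\sum_ic_ix_i}$.
\end{proof}

\begin{lemma}\label{lem:commuting}
Let $R_1,\dots,R_n\in\K^{k\times k}$ commute and satisfy $R_i^r=I$. Then $x\mapsto\prod_iR_i^{x_i}$ is approximated with error $\eta$ by a matrix polynomial of degree at most $d$ and dimension $kr^n$.
\end{lemma}

\begin{proof}
The polynomial $X^r-1$ has $r$ distinct roots in $\K$, so the $R_i$ are simultaneously diagonalizable. In a common eigenbasis, each diagonal entry of $\prod_iR_i^{x_i}$ has the form $\omega^{\sum_ic_ix_i}$. Replace it by the block $\diag(p_a(x))_a$ from Lemma~\ref{lem:scalar}. For every $x$, at most an $\eta$ fraction of the diagonal entries is wrong. The change of basis does not depend on $x$, so it affects neither degrees nor ranks.
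\end{proof}

\subsection{A Universal Approximation}

We prove a stronger form of Theorem~\ref{thm:main}. The approximation is linear in the function, and the function may take matrix values.

\begin{theorem}\label{thm:universal}
For every integer $L\ge2$ there are matrix polynomials $(P_a)_{a\in\bits^n}$ over $\F$, of degree at most $2d$ and of a common dimension $N$, with the following property. For every $k$ and every $\Phi\colon\bits^n\to\F^{k\times k}$, the matrix polynomial
\[
\sum_{a\in\bits^n}\Phi(a)\otimes P_a(x)
\]
approximates $\Phi$ with error $8e^{-d^2/(8n)}+1/L$.
\end{theorem}

\begin{proof}
We work over $\K$ and restrict scalars at the end.

\emph{The space.} Let $G=\Z_r^n$, and regard $\bits^n$ as a subset of $G$. Take one variable $h_u$ for each $u\in G$. Let $\mathcal W$ be the span of the monomials in which every variable has exponent less than $L$. Let $H_u$ be multiplication by $h_u$ on $\mathcal W$, with $h_u^L$ replaced by zero. Let $\partial_u$ be the formal derivative with respect to $h_u$.

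If $u\ne v$, then $[\partial_u,H_v]=0$. The operator $[\partial_u,H_u]$ fixes every monomial in which $h_u$ has exponent $j\le L-2$, because $(j+1)-j=1$. Hence
\begin{equation}\label{eq:weyl}
\rk\big([\partial_u,H_u]-I\big)\le(\dim\mathcal W)/L .
\end{equation}

\emph{An exact identity.} Let $V=\K^G\otimes\mathcal W$, and let $(e_y)_{y\in G}$ be the standard basis of $\K^G$. For $x,a\in\bits^n$, define operators on $V$ by
\[
Z(x)(e_y\otimes v)=e_y\otimes H_{y+x}v,\qquad\qquad D_a(e_y\otimes v)=e_y\otimes\partial_{y+a}v .
\]
On the block indexed by $y$, the commutator $[D_a,Z(x)]$ equals $[\partial_{y+a},H_{y+x}]$. So it is zero when $a\ne x$. Write $J(x)=[D_x,Z(x)]$. By~\eqref{eq:weyl}, $\rk(J(x)-I)\le(\dim V)/L$. With $D_\Phi=\sum_a\Phi(a)\otimes D_a$, we obtain
\begin{equation}\label{eq:exact}
[D_\Phi,\;I_k\otimes Z(x)]=\Phi(x)\otimes J(x).
\end{equation}
Here $D_\Phi$ does not depend on $x$, and $Z$ does not depend on $\Phi$. It remains to approximate $Z$.

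\emph{Reducing the degree.} Define $T(x)$ by $T(x)(e_y\otimes v)=e_{y-x}\otimes v$. Then
\[
Z(x)=T(x)\,Z(0)\,T(x)^{-1}.
\]
Both $T(x)$ and $T(x)^{-1}$ have the form $\prod_iR_i^{x_i}$, where $R_i$ shifts the $i$-th coordinate of $y$. These shifts commute and have order $r$. Apply Lemma~\ref{lem:commuting} to both factors and multiply. This gives a matrix polynomial $\widetilde Z$ of degree at most $2d$ and dimension $N=r^n\dim V$ that approximates $Z$ with error $2\eta$.

Set $P_a(x)=[D_a\otimes I_{r^n},\widetilde Z(x)]$. Then
\[
\sum_a\Phi(a)\otimes P_a(x)=\big[D_\Phi\otimes I_{r^n},\;I_k\otimes\widetilde Z(x)\big].
\]
The commutator contains $\widetilde Z(x)$ twice. So replacing $\widetilde Z(x)$ by $Z(x)\otimes I_{r^n}$ changes it by a matrix of rank at most $4\eta kN$. By~\eqref{eq:exact}, the result is $\Phi(x)\otimes J(x)\otimes I_{r^n}$. This differs from $\Phi(x)\otimes I_N$ by a matrix of rank at most $kN/L$. The total error is at most $4\eta+1/L$.
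\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:universal} with $k=1$, $d=\lceil\sqrt{8n\ln(16/\eps)}\,\rceil$ and $L=\lceil2/\eps\rceil$. Each of the two error terms is at most $\eps/2$.
\end{proof}

\subsection{Smaller Matrices}

The dimension above is doubly exponential in $n$. At the cost of a factor $\sqrt{\log n}$ in the degree, we can make it singly exponential.

\begin{theorem}\label{thm:small}
Let $n\ge2$ and $0<\eps<1/2$. Every $f\colon\bits^n\to\bits$ is approximated over $\F_2$ with error $\eps$ by a matrix polynomial of degree $O(\sqrt{n\log(n/\eps)})$. Its dimension is $2^{O(n\log n)}$ and depends only on $n$.
\end{theorem}

\begin{proof}
Let $q$ be the least power of $4$ with $q\ge n+2$, and take $\K=\F_q$. This field contains a primitive cube root of unity $\omega$. Extend $f$ multilinearly to $\K^n$. For fixed $x$ and $y$, the polynomial $c\mapsto f(x+cy)$ has degree at most $n\le q-2$, so its values on $\K$ sum to zero. In characteristic~$2$ this says that $f(x)=\sum_{c\ne0}f(x+cy)$ for every $y$. Therefore
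\begin{equation}\label{eq:cm}
f(x)\,I=\sum_{c\in\K\setminus\{0\}}\diag\big(f(x+cy)\big)_{y\in\K^n}.
\end{equation}
Each summand is conjugate, by the permutation $y\mapsto cy$, to
\[
\diag\big(f(x+y)\big)_y=T(x)\,\diag\big(f(y)\big)_y\,T(x),
\]
where $T(x)$ is the permutation matrix of $y\mapsto y+x$.

Let $R_i$ and $S_i$ be the permutation matrices of the maps $y_i\mapsto\omega y_i$ and $y_i\mapsto\omega^{-1}y_i+1$, which leave the other coordinates unchanged. Both have order $3$; for $S_i$, use $1+\omega^{-1}+\omega^{-2}=0$. The product $S_iR_i$ adds $1$ to $y_i$. Operators on different coordinates commute, so for Boolean $x$,
\[
T(x)=\Big(\prod_iS_i^{x_i}\Big)\Big(\prod_iR_i^{x_i}\Big).
\]
Four applications of Lemma~\ref{lem:commuting} now approximate each summand of~\eqref{eq:cm} with degree $4d$, error $4\eta$ and dimension $(3q)^n$. The sum has error at most $4q\eta$, which is at most $\eps$ for $d=\lceil\sqrt{8n\ln(8q/\eps)}\,\rceil$. Restricting scalars to $\F_2$ multiplies the dimension by $\log q$.
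\end{proof}

\begin{remark}\label{rem:count}
Exponential dimension is necessary. We always have $\rk P(x)+\rk(P(x)-I_N)\ge N$, so one matrix polynomial approximates at most one Boolean function with error below $1/2$. Over $\F_2$ there are at most $2^{1+N^2\binom n{\le n/4}}$ matrix polynomials of degree at most $n/4$ and dimension at most $N$. Hence, at degree $n/4$, almost all functions require $N=2^{\Omega(n)}$.
\end{remark}

\section{Degree Reduction for Formulas}

We cut a formula into pieces with polylogarithmically many inputs and apply Theorem~\ref{thm:small} to each piece. The next lemma joins the pieces.

\begin{lemma}\label{lem:compose}
Suppose $g\colon\bits^k\to\bits$ is approximated with degree $d_0$, error $\eps_0$ and dimension $N_0$. Suppose each of $f_1,\dots,f_k\colon\bits^n\to\bits$ is approximated with degree $d_1$, error $\eps_1$ and dimension $N_1$. Then $g(f_1,\dots,f_k)$ is approximated with degree $d_0d_1$, error $\eps_0+k\eps_1$ and dimension $N_0N_1$.
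\end{lemma}

\begin{proof}
Let $P(z)=\sum_SA_S\prod_{i\in S}z_i$ approximate $g$, and let $Q_i$ approximate $f_i$. Define
\[
Q(x)=\sum_SA_S\otimes\prod_{i\in S}Q_i(x),
\]
with each product taken in increasing order of $i$. Fix $x$, and let $E=\bigcap_i\ker(Q_i(x)-f_i(x)I)$. This space has codimension at most $k\eps_1N_1$, and each $Q_i(x)$ acts on it as the scalar $f_i(x)$. So $Q(x)$ agrees with $P(f_1(x),\dots,f_k(x))\otimes I_{N_1}$ on $\F^{N_0}\otimes E$. The latter matrix differs from $g(f_1(x),\dots,f_k(x))I$ by a matrix of rank at most $\eps_0N_0N_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formulas}]
We may assume that $s$ is large in terms of $\delta$. Put
\[
B=\lceil(\log s)^{2/\delta}\rceil,\qquad k=36B,\qquad h=\lceil\log s/\log B\rceil,\qquad \eps_0=k^{-h}/3 .
\]
Then $s\le B^h\le sB$ and $\log(k/\eps_0)=O(\log s)$. By Theorem~\ref{thm:small}, all Boolean functions of $k$ bits are approximated with error $\eps_0$, a common dimension $N_0=2^{O(k\log k)}$, and degree
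\[
d_0=O(\sqrt{B\log s})\le B^{(1+\delta)/2}.
\]

We show by induction on $j$ that every formula of size at most $B^j$ is approximated with degree $d_0^j$, dimension $N_0^j$ and error $\eps_0\sum_{i<j}k^i$. For $j=0$ the formula is a literal and is represented exactly. For $j\ge1$, a formula of size at most $B^j$ is a function of $k$ formulas of size at most $B^{j-1}$, some of which it may ignore. This is trivial if its size is at most $B^{j-1}$, and otherwise it follows from Lemma~\ref{lem:tal} with $t=B^{j-1}$. Lemma~\ref{lem:compose} completes the step.

For $j=h$, the error is at most $\eps_0k^h=1/3$. The degree is at most $(sB)^{(1+\delta)/2}=O(s^{1/2+\delta})$, and the dimension is $2^{O(hk\log k)}=2^{(\log s)^{O(1/\delta)}}$.
\end{proof}

\section{Applications}

\subsection{Rank Certificates}

\begin{lemma}\label{lem:transfer}
Suppose a matrix polynomial $P$ of degree at most $D$ and dimension $N$ approximates $f$ with error $\eps$. Then for any matrices $(\Lambda_x)$,
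\[
\rk\Lambda(f)\le\frac1N\rk\Big(\sum_x\Lambda_x\otimes P(x)\Big)+\eps\|\Lambda\| .
\]
If $\Lambda$ is a rank certificate of degree $D$, then $\rk\Lambda(f)\le\eps\|\Lambda\|$.
\end{lemma}

\begin{proof}
We have
\[
\Lambda(f)\otimes I_N=\sum_x\Lambda_x\otimes P(x)+\sum_x\Lambda_x\otimes\big(f(x)I_N-P(x)\big).
\]
The left side has rank $N\rk\Lambda(f)$, and the last sum has rank at most $\eps N\|\Lambda\|$. This proves the first claim. For the second, write $x^S=\prod_{i\in S}x_i$ and $P=\sum_SA_Sx^S$. Then
\begin{equation}\label{eq:blowup}
\sum_x\Lambda_x\otimes P(x)=\sum_{|S|\le D}\Lambda(x^S)\otimes A_S,
\end{equation}
which is zero for a certificate of degree $D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:barrier}]
The statement about certificates follows from Lemma~\ref{lem:transfer} and Theorem~\ref{thm:main}. For the general inequality, let $\rho=\max_{\deg p\le2d}\rk\Lambda(p)$. It suffices to show that, for $D=2d$, the matrix~\eqref{eq:blowup} always has rank at most $4\rho N$. We can then apply Lemma~\ref{lem:transfer} to the polynomial from Theorem~\ref{thm:universal} and let $L\to\infty$. The bound follows from two standard facts about spaces of matrices, whose proofs we recall.

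Let $Y(z)=\sum_{|S|\le2d}z_S\Lambda(x^S)$, where the $z_S$ are indeterminates, and let $\rho'$ be the rank of $Y$ over $\F(z)$. We may assume $\rho'>0$. Take a nonzero minor of order $\rho'$; it is a polynomial of degree $\rho'$. At every $0/1$ assignment to $z$, the matrix $Y$ has rank at most $\rho$. So constant row operations make $\rho'-\rho$ rows of the minor vanish at that point, and the minor vanishes there to order at least $\rho'-\rho$. Lemma~\ref{lem:mult} gives $\rho'-\rho\le\rho'/2$, that is, $\rho'\le2\rho$.

The second step is due to Flanders~\cite{Fla62}. Over the algebraic closure of $\F$, the span of the matrices $\Lambda(x^S)$ has maximum rank $\rho'$. Change bases so that it contains $Y_0=\left(\begin{smallmatrix}I_{\rho'}&0\\0&0\end{smallmatrix}\right)$. For any $Y_1$ in the span, the minors of order $\rho'+1$ of $Y_0+tY_1$ vanish identically in $t$. For $i,j>\rho'$, consider the minor formed by the first $\rho'$ rows and columns together with row $i$ and column $j$. Its coefficient of $t$ is the $(i,j)$ entry of $Y_1$, so this entry is zero. Thus every $\Lambda(x^S)$ is supported on the union of the first $\rho'$ rows and the first $\rho'$ columns. Hence~\eqref{eq:blowup} has rank at most $2\rho'N\le4\rho N$.
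\end{proof}

The same transfer shows that Theorem~\ref{thm:main} is optimal. The certificate is essentially Razborov's.

\begin{lemma}\label{lem:maj}
Let $n$ be sufficiently large and $D\le n/4$. Over any field, a matrix polynomial of degree at most $D$ that approximates $\MAJ_n$ has error at least
\begin{enumerate}
\item $1/2-O((D+1)/\sqrt n)$, and at least
\item $2^{-O(1+D^2/n)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $m>D$, put $a=\lfloor(m-D-1)/2\rfloor$ and $M=\binom m{\le a}$. For $x\in\bits^m$, let $v_x\in\F^M$ list the values at $x$ of the monomials of degree at most $a$. Set $\Lambda_x=(-1)^{|x|}v_xv_x^{\mathsf T}$, so that $\|\Lambda\|=2^m$. We have $\sum_x(-1)^{|x|}q(x)=0$ whenever $\deg q<m$. Since $2a+D<m$, this $\Lambda$ is a certificate of degree $D$.

Let $g$ be the indicator of $|x|\le a$. The vectors $v_x$ with $|x|\le a$ are the columns of a triangular matrix with ones on its diagonal. So $\rk\Lambda(g)=M$. As $\Lambda(1)=0$, we also have $\rk\Lambda(1-g)=M$.
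\begin{enumerate}
\item Take $m=n$. The functions $\MAJ_n$ and $1-g$ differ on $\binom n{\le n/2}-M$ points. Each Hamming level has $O(2^n/\sqrt n)$ points, so
\[
\rk\Lambda(\MAJ_n)\ge2M-\binom n{\le n/2}\ge\Big(\frac12-O\Big(\frac{D+1}{\sqrt n}\Big)\Big)2^n .
\]
Now apply Lemma~\ref{lem:transfer}.
\item Take $m=\lfloor n/2\rfloor$. Fix $n-m$ inputs of $\MAJ_n$ so that exactly $m-a$ of them are ones. The restricted function is $1-g$. By Lemma~\ref{lem:transfer}, the error is at least $M/2^m$. The standard lower bound on binomial tails gives $M/2^m\ge2^{-O(1+D^2/n)}$.\qedhere
\end{enumerate}
\end{proof}

\subsection{Hilbert Functions}

For $X\subseteq\bits^n$, let $h_X(j)$ be the dimension of the space of functions on $X$ given by polynomials of degree at most $j$. For a partition of $X$ into $X_0$ and $X_1$, clearly $h_X(j)\le h_{X_0}(j)+h_{X_1}(j)$. Smolensky's method~\cite{Smo93} looks for a partition where the two sides stay far apart even after $j$ is increased on the left. We show that an increase of $O(\sqrt n)$ always reduces the gap to a small fraction of $|X|$, however sparse $X$ is.

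\begin{corollary}
Over any field, for every $X\subseteq\bits^n$, every partition of $X$ into $X_0$ and $X_1$, and all integers $j,d\ge0$,
\[
h_X(j+2d)\ge h_{X_0}(j)+h_{X_1}(j)-8e^{-d^2/(8n)}\,|X| .
\]
\end{corollary}

\begin{proof}
Let $V_i\subseteq\F^X$ be the space of functions given by polynomials of degree at most $i$. Let $\Lambda(g)\colon V_j\to\F^X/V_{j+2d}$ be multiplication by $g$. This is a certificate of degree $2d$. Each $\Lambda_x$ has rank at most $1$, and $\Lambda_x=0$ for $x\notin X$, so $\|\Lambda\|\le|X|$.

Let $f$ be the indicator of $X_1$. The space $V_j+fV_j=(1-f)V_j\oplus fV_j$ has dimension $h_{X_0}(j)+h_{X_1}(j)$. Its dimension is also at most $\dim V_{j+2d}+\rk\Lambda(f)$. Theorem~\ref{thm:barrier} finishes the proof.
\end{proof}

\subsection{Compressing Majority}\label{sec:compression}

In a compression game~\cite{CS12,OS15}, a weak player who knows $x$ talks to an unbounded player who does not. We model an \emph{$\ell$-round protocol of cost $m$} as a tree of depth at most $\ell$. Each internal node $v$ carries a message function $\tau_v\colon\bits^n\to\bits^{m_v}$ with $m_v\ge1$, and has one child for each message. The leaves carry output bits. On every path, $\sum_vm_v\le m$. The protocol has \emph{degree $d$} if each coordinate of each $\tau_v$ is a polynomial of degree at most $d$ over $\F$. A \emph{randomized} protocol is a distribution over such trees.

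\begin{theorem}\label{thm:compression}
Let $d\ge1$. A randomized $\ell$-round protocol of degree $d$ that computes $\MAJ_n$ with error at most $0.4$ on every input has cost $\Omega\big(n/(d^2\ell\log(2\ell))\big)$.
\end{theorem}

\begin{proof}
Consider first a deterministic protocol of cost $m$. Put $\theta=1/(20\ell)$, and let $g_v(x)$ be the output when the protocol is started at node $v$. We approximate $g_v$ by induction from the leaves, where it is constant.

Suppose the children of $v$ have approximations $Q_a$, for $a\in\bits^{m_v}$, of degree at most $D$, error at most $\eps$ and a common dimension. Take the polynomials $P_a$ of Theorem~\ref{thm:universal} on $m_v$ variables, with error $\theta$ and degree $O(\sqrt{m_v\log(2\ell)})$. Define
\[
Q(x)=\sum_aQ_a(x)\otimes P_a(\tau_v(x)).
\]
This has degree at most $D+O(d\sqrt{m_v\log(2\ell)})$. For fixed $x$, apply Theorem~\ref{thm:universal} to the function $\Phi(a)=Q_a(x)$ at the point $\tau_v(x)$. It shows that $Q(x)$ differs from $Q_{\tau_v(x)}(x)\otimes I$ by a matrix of relative rank at most $\theta$. So $Q$ approximates $g_v$ with error $\eps+\theta$.

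On each path, $\sum_v\sqrt{m_v}\le\sqrt{\ell m}$. At the root we therefore have error at most $1/20$ and degree $O(d\sqrt{m\ell\log(2\ell)})$.

For a randomized protocol, take a direct sum of these approximations, with one block for each Boolean function computed by a tree in its support. Choose the dimensions of the blocks nearly proportional to the probabilities of these functions. The result approximates $\MAJ_n$ with error at most $0.46$. By Lemma~\ref{lem:maj}, its degree is $\Omega(\sqrt n)$.
\end{proof}

\begin{corollary}
Fix a prime $p$ and a depth $\Delta$. Suppose a randomized $\ell$-round protocol computes $\MAJ_n$ with error $1/3$, and each message bit is computed by an $\AC[p]$ circuit of depth $\Delta$ and size at most $S$, where $S\ge n$. Then its cost is $\Omega\big(n/(\ell\log(2\ell)\log^{2\Delta}S)\big)$.
\end{corollary}

\begin{proof}
We may assume that the cost is at most $n$. Each circuit has a Boolean-valued probabilistic polynomial over $\F_p$ of degree $O(\log^\Delta S)$ and error $1/(100n)$~\cite{Raz87,Smo87}. Replace all circuits by such polynomials. For each input, a union bound along the original path shows that the error grows by at most $1/100$. Now apply Theorem~\ref{thm:compression}.
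\end{proof}

For polynomial size and polylogarithmically many rounds, the bound is $n/\operatorname{polylog}n$. Oliveira and Santhanam~\cite{OS15} proved a bound of this order for deterministic protocols. The bounds of~\cite{CS12,OS15} for randomized protocols are of order $\sqrt n/\operatorname{polylog}n$. Exponential correlation bounds such as those of~\cite{CHLLTV26} give a different route to near-linear compression bounds, with no restriction on rounds.

\subsection{Open Problems}

The counting bound of Remark~\ref{rem:count} applies to matrices of quasipolynomial dimension, just as rank certificates do. By Theorem~\ref{thm:formulas}, a counterexample to the following statement needs an argument that does not.

\begin{openproblem}
Can the matrices in Theorem~\ref{thm:formulas} be made diagonal? A positive answer would make the reduction of~\cite{GKW21} for formulas of size $n^{4-\eps}$ unconditional.
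\end{openproblem}

A scalar polynomial over $\F_2$ is idempotent at every point of the cube, including the points where it errs. Our construction does not ensure this.

\begin{openproblem}
Does Theorem~\ref{thm:main} hold for Boolean functions over $\F_2$ if we also require $P(x)^2=P(x)$ for all $x\in\bits^n$? A negative answer would identify a property of polynomials that might be used to pass degree $\sqrt n$.
\end{openproblem}

\end{document}
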